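# On the Decidability Border of Binding Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical decision problem is completely solved for classes of sentences described by quantifier prefix and vocabulary. Much less is known about classes described by the propositional structure of the matrix. Mogavero and Perelli proposed to measure this structure by the way *binding forms* are combined, a binding form being a Boolean combination of atoms that share one tuple of variables.

In this paper, we determine the decidability of every fixed combination of binding forms admitted by their grammar. Apart from conjunctions and trivial disjuncts, exactly one combination has a decidable satisfiability problem, namely $X_1\wedge(X_2\vee X_3)$. All the others are undecidable, over arbitrary and over finite structures, already with prefixes $\forall\exists\forall^*$.

The exceptional class lacks the finite-model property, and we decide it through a locality theorem for iterated unification. The same theorem shows that prenex sentences made of unit clauses and one binary clause are decidable in pure predicate logic, although they are undecidable with function symbols. We also classify all combinations in the presence of equality. This refutes the conjecture that the one-binding fragment stays well-behaved with equality or counting.

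## I. Introduction

After the negative solution of the *Entscheidungsproblem*, logicians set out to locate the exact border between decidable and undecidable classes of first-order sentences. For *prefix-vocabulary classes*, this project has been completed [2]. A second line of research leaves prefixes and arities free and restricts the *truth-functional form* of the matrix [3], [4]. For instance, two atomic subformulas give a decidable class [3], while Lewis and Goldfarb showed that five atoms, arranged in two disjuncts, give an undecidable one [5]. Goldfarb later lowered this number to four (see [4]).

A much studied form in this line consists of one binary clause and two unit clauses. It was proved undecidable by Hanschke and Würtz [6] and by Devienne, Lebègue, and Routier [7], [8]. However, their clauses contain arbitrary terms. Their results therefore do not settle the case of pure predicate logic, where function symbols arise only from Skolemization.

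Mogavero and Perelli [1] approached the propositional structure from a different side. Motivated by logics for strategic reasoning, they grouped atoms with the same tuple of variables into *binding forms*, and classified sentences by how these forms are combined under a quantifier prefix. They proved that one form per prefix gives a decidable logic with the finite-model property. They conjectured the same for conjunctions of forms, which Bova and Mogavero confirmed [9]. They also conjectured that their logic tolerates equality and counting quantifiers. Their hierarchy has four levels, whereas their grammar admits infinitely many combinations, and we know of no earlier result that locates the border among these.

In this paper, we locate it. The *shape* of a sentence records how its binding forms are combined, and forgets prefixes, bindings, and relations. Theorem III.1 says which shapes are decidable and which have the finite-model property. The two properties differ on essentially one shape, the *fork* $X_1\wedge(X_2\vee X_3)$. Our decision procedure for the fork also settles the one-binary-clause problem for pure predicate logic, with the opposite answer to that of [6]–[8] (Corollary IV.1). Finally, Theorem VI.1 gives the classification with equality.

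Several ideas come from earlier work. Reducing satisfiability to the joint consistency of the forms that meet on a tuple is the method of [1], [9]. Describing an iterated rule by a graph with integer shifts goes back to Devienne [10]. Our machine encoding uses the arithmetic of Minsky [11] and Conway [12], and follows the tradition of [5], [13] in its prefix and its treatment of finite models.

## II. Preliminaries

### A. Binding Forms

Signatures are purely relational, and equality is absent until Section VI. As in [1], each relation has a finite non-empty set of *arguments*. A *derived relation* $\hat r$ is a Boolean combination of relations with the same arguments. A *binding* $\flat$ maps these arguments to variables, and $\flat\hat r$ is a *binding form*. In the usual notation, $P(x,y,x)\to\neg Q(x,y,x)$ is a binding form, while $P(x,y)\to P(y,x)$ is not. The forms $\flat(r\vee\neg r)$ and $\flat(r\wedge\neg r)$ serve as truth constants.

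A set of derived relations is *consistent* if it is satisfiable when relation names are read as propositional letters.

The grammar of [1] builds *blocks* $\wp\psi$, where $\wp$ is a quantifier prefix and $\psi$ combines binding forms by $\wedge$ and $\vee$. Blocks are in turn combined by $\wedge$ and $\vee$. Every first-order sentence has an equivalent of this kind.

### B. Unification

Skolemization turns each variable of a prenex sentence into an *item*. An item is either a universal variable or a *Skolem term* $f(x_1,\dots,x_j)$, where $j\ge0$ and the $x_i$ are universal variables. Each function symbol occurs in exactly one item, which we also denote by $f$.

The *copy* $(p,t)$ of an item $p$ is obtained by tagging its variables with the index $t$. An equivalence $\equiv$ on copies is:

- *closed*, if $(f,t)\equiv(f,s)$ implies $(x,t)\equiv(x,s)$ for every argument $x$ of the Skolem term $f$;
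- *clash-free*, if no class contains copies of two different Skolem terms;
- *acyclic*, if the edges from the class of $(f,t)$ to the classes of its arguments $(x,t)$ form no cycle.

We use the standard criterion for unifiability [14]. A finite system of equations between copies is solvable in the Herbrand universe iff it is contained in a closed, clash-free, acyclic equivalence. In that case, the least closed equivalence containing it is clash-free and acyclic.

## III. Shapes

We first state the classification. We then reduce its negative part to five cases.

### A. Classification

A *connective* is a monotone Boolean function, and its inputs are called *places*. We ignore places on which it does not depend.

**Definition III.1 (Shape).** A *shape* is a non-empty list $\Sigma=(M_1,\dots,M_r)$ of non-constant connectives over disjoint sets of places. The class $\mathrm{FO}[\Sigma]$ consists of the sentences
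$$\wp_1M_1(\bar\varphi)\wedge\dots\wedge\wp_rM_r(\bar\varphi),$$
where the prefixes $\wp_j$ are arbitrary and each place is filled with an arbitrary binding form. We put $M_\Sigma=M_1\wedge\dots\wedge M_r$.

Disjunctions between blocks need no separate treatment, since satisfiability distributes over them.

**Definition III.2 (Tame Connective).** A connective is *tame* if it can be written as $Y_1\vee\dots\vee Y_j\vee K$. Here $j\ge0$, the $Y_i$ are places, and the *kernel* $K$ uses other places and is one of the following: false, a conjunction of at least two places, or the *fork* $X_1\wedge(X_2\vee X_3)$.

**Theorem III.1 (Classification).** *Let $\Sigma$ be a shape.*

1. *If $M_\Sigma$ is tame, then satisfiability for $\mathrm{FO}[\Sigma]$ is decidable.*
2. *Otherwise, the unsatisfiable and the finitely satisfiable sentences of $\mathrm{FO}[\Sigma]$ are recursively inseparable, even if all prefixes are in $\forall\exists\forall^*$. So both satisfiability and finite satisfiability are undecidable.*
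3. *$\mathrm{FO}[\Sigma]$ has the finite-model property iff $M_\Sigma$ is tame and its kernel is not the fork.*

Item 1 is proved in Section IV, and Items 2 and 3 in Section V.

### B. Critical Shapes

A *minor* of a shape is obtained by fixing places to constants, identifying places of the same connective, and dropping connectives that become true. Sentences of a minor are, up to equivalence, sentences of the original shape with the same kind of prefixes.

**Definition III.3 (Critical Shape).** The following shapes are *critical*:

- **(a)** $(X_1\vee X_3,\ X_2\vee X_4)$, and every $(M)$ with $(X_1\wedge X_2)\vee(X_3\wedge X_4)\le M\le(X_1\vee X_3)\wedge(X_2\vee X_4)$;
- **(b)** $(X_1,\ X_2\vee(X_3\wedge X_4))$;
- **(c)** $(X_1,\ X_2\vee X_3\vee X_4)$;
- **(d)** $(X_1,\ X_2,\ X_3\vee X_4)$;
- **(e)** the majority of three places.

So are the shapes obtained from (b)–(d) by replacing several entries with their conjunction.

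**Lemma III.1 (Critical Minor).** *If $M_\Sigma$ is not tame, then $\Sigma$ has a critical minor.*

*Proof.* We use the following observation.

$(*)$ A non-constant connective that is not a conjunction has a maximal false set of places that omits at least two places. Fixing this set to true leaves the disjunction of the omitted places.

*One connective.* Fix to false all places that are prime implicants by themselves. What remains has at least two prime implicants, all of size at least two, and is not the fork.

Suppose first that all prime implicants have size two, and view them as edges of a graph. Fixing places to false gives induced subgraphs. A triangle gives (e). Without triangles, a vertex of degree at least three gives (c). Otherwise, since the graph is not a path with two edges, it has two disjoint edges. Their endpoints induce a subgraph of a four-cycle, which gives (a).

Suppose next that some prime implicant $P$ has size at least three. Choose a prime implicant $Q\ne P$ with $Y=Q\setminus P$ as small as possible, and fix all places outside $P\cup Y$ to false. Every surviving prime implicant other than $P$ contains $Y$. We are left with
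$$\textstyle\bigwedge P\ \vee\ (\bigwedge Y\wedge L),$$
where $L$ is a connective on $P$ that is true on some proper subset of $P$. There are three cases.

- If $L$ is constantly true, then $|Y|\ge2$. Identifications give $(X_1\wedge X_2)\vee(X_3\wedge X_4)$, which is in (a).
- If $L=\bigwedge I$ with $\emptyset\ne I\subsetneq P$, we have $\bigwedge I\wedge(\bigwedge(P\setminus I)\vee\bigwedge Y)$. Identifications give (d) if $|I|\ge2$, and (b) otherwise.
- Otherwise, apply $(*)$ to $L$. Identify the omitted places into two groups $X_1,X_2$, and identify $Y$ into $X_3$. The result is $(X_1\wedge X_2)\vee(X_3\wedge(X_1\vee X_2))$, which is (e).

*Several connectives.* Some connective, say $M_1$, is not a conjunction. If a second one is not a conjunction either, $(*)$ gives (a). If the other connectives are conjunctions with at least two places in total, $(*)$ gives (d).

It remains to consider $\Sigma=(M_1,X)$ with $X$ a place. Here $M_1$ is not a disjunction of two places, as $M_\Sigma$ is not tame. If $M_1$ is not tame, drop $X$ and use the first part. If $M_1$ is tame, we obtain (d), (b), or (c), according to whether its kernel is the fork, a conjunction, or false. ∎

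## IV. Decidability Analysis

To see what has to be decided, consider the sentence
$$\forall x\exists y\forall z\,\big(R(x,y)\wedge(R(z,x)\to R(z,y))\wedge\neg R(z,z)\big).$$
A refutation would start from the first clause, apply the second some number of times, and end in the third. Each number of applications gives a unification problem, and infinitely many of these must be ruled out.

The key point is that each function symbol occurs in only one item. Unification can thus propagate an equality only between two copies of the *same* item. We arrange the copies on a circle, so that the two ends of the refutation are adjacent. We then show that all the necessary equalities are generated by pairs at bounded distance, which a finite automaton can check.

### A. Chain Problems

**Definition IV.1 (Chain Problem).** A *chain problem* consists of three pairs $(\alpha,\alpha')$, $(\beta,\beta')$, $(\gamma,\gamma')$ of tuples of items, the tuples in each pair having equal length. For $n\ge2$, the system $U_n$ on the copies with *positions* $0,\dots,n$ is
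$$(\alpha,0)=(\alpha',1),\qquad(\beta,t)=(\beta',t+1)\ \ (1\le t\le n-2),\qquad(\gamma,n-1)=(\gamma',n),$$
read componentwise. The middle equations are *rule equations*, and the others are *end equations*. The problem asks whether some $U_n$ is solvable.

Fix a chain problem with $k$ items. The *depth* of a position $t$ is $\min(t,n-t)$. The *distance* between two positions is measured on the circle $\mathbb Z_{n+1}$. It is at least the difference of their depths and at most the sum of their depths plus one.

A position, or a copy at that position, is *inner* if its depth exceeds $k$, and *outer* otherwise. There are at most $2k(k+1)$ outer copies, and end equations involve only outer copies.

Join two items by an edge if they are corresponding components of $\beta$ and $\beta'$. The connected components are the *sorts*. In each sort choose a *root*, taking a Skolem term if there is one. A simple path from an item $p$ to its root determines an offset $o_p$, with $|o_p|<k$ and $o_p=0$ for the root. For every inner $t$, rule equations connect $(p,t)$ with the copy of the root at position $t+o_p$.

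If a sort contains two Skolem terms, then $U_n$ has a clash as soon as an inner position exists, and only finitely many $n$ remain to be tested. So we assume that each sort contains at most one Skolem term.

Draw an arc $\sigma\to\sigma'$ if the sort $\sigma$ contains a Skolem term with an argument in the sort $\sigma'$. A sort is *deep* if an infinite path of arcs starts from it. In the next two lemmas, $U_n$ is solvable and $\sim$ is the least closed equivalence containing it.

**Lemma IV.1 (Thin Classes).** *If $f$ is the Skolem term of a deep sort, then every $\sim$-class contains at most $c=k^2+2(k^2+k+1)$ copies of $f$.*

*Proof.* From the sort of $f$, follow a path into a cycle and once around it, using at most $k$ arcs in total. Let $g$ be the Skolem term at which the cycle is entered. Each arc passes through an argument $x$ and shifts the position by $o_x$. Let $\eta$ be the total shift up to $g$, and $\delta$ the total shift around the cycle, so that $|\delta|\le k^2$.

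Call a position *central* if its depth is at least $k^2+k+1$. When we start from a central position, all positions met along this walk are inner. Hence, for central $t$ and $s$:

- $(f,t)\sim(f,s)$ implies $(g,t+\eta)\sim(g,s+\eta)$;
- the class of $(g,t+\eta+\delta)$ is a proper descendant of the class of $(g,t+\eta)$.

If a central position exists, acyclicity gives $\delta\ne0$. Let $t\ne s$ be central and congruent modulo $\delta$. All positions between them are central, so one of $(g,t+\eta)$ and $(g,s+\eta)$ has a class that is a proper descendant of the class of the other. Therefore $(f,t)\not\sim(f,s)$.

A class thus contains at most $|\delta|$ copies of $f$ at central positions. There are at most $2(k^2+k+1)$ other positions. ∎

### B. Locality

Put $b=2k(k+1)c$ and $\Delta=3k\cdot6^b\cdot5^k$. These numbers do not depend on $n$.

**Lemma IV.2 (Locality).** *The equivalence $\sim$ is generated by the equations of $U_n$ and the pairs $(p,t)\sim(p,s)$ with $t$ and $s$ at distance at most $\Delta$.*

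*Proof.* *Choice of a scale.* Consider the copies of Skolem terms of deep sorts that are $\sim$-equivalent to an outer copy. By clash-freeness and Lemma IV.1, there are at most $b$ of them. The intervals $(D/3,2D]$, for $D=3k\cdot6^i$ and $0\le i\le b$, are pairwise disjoint. So we can fix such a $D$ for which none of these copies has its depth in $(D/3,2D]$.

Give the deep sorts rank $0$. Arcs leaving a non-deep sort lead to non-deep sorts and form no cycle. So we can give these sorts ranks in $\{1,\dots,k\}$ that increase along arcs. Put $D_\sigma=5^{\mathrm{rank}(\sigma)}D\le\Delta$. For every arc $\sigma\to\sigma'$ we have $D_\sigma\le D_{\sigma'}$, and even $5D_\sigma\le D_{\sigma'}$ if $\sigma$ is not deep.

Call a pair $(p,t)\sim(p,s)$ *short* if its distance is at most $D_\sigma$, where $\sigma$ is the sort of $p$. Let $\approx$ be the equivalence generated by the equations and the short pairs. It is contained in $\sim$, so it suffices to show that it is closed.

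*Matched copies.* Fix a Skolem term $f$, of sort $\sigma$. Say that two copies of $f$ are *matched* if their corresponding arguments are $\approx$-equivalent. This is an equivalence relation. Two $\sim$-equivalent copies of $f$ are matched in each of the following cases:

1. their distance is at most $D_\sigma$;
2. both have depth at most $2D_\sigma$, and their $\sim$-class contains an outer copy.

In Case 1, corresponding arguments form short pairs. In Case 2 with $\sigma$ deep, both depths are at most $D/3$ by the choice of $D$. The distance is then at most $2D/3+1\le D$, and Case 1 applies. In Case 2 with $\sigma$ not deep, the distance is at most $4D_\sigma+1\le5D_\sigma$, so corresponding arguments again form short pairs.

*Closure.* Let $(f,t)\approx(f,s)$, and take a sequence of equations and short pairs leading from one to the other. Call a member of the sequence *regular* if it is an inner copy of an item of $\sigma$. Mark the regular members and the two endpoints.

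The *shadow* of a regular member $(p,t')$ is $(f,t'+o_p)$. Each endpoint is its own shadow, which agrees with this definition if it is regular. All shadows lie in one $\sim$-class. We claim that consecutive marked members have matched shadows.

Suppose the two members are regular and adjacent in the sequence. They are joined by a rule equation or a short pair. Their shadows are then at distance at most $2k-1$ or $D_\sigma$, respectively, and Case 1 applies.

Otherwise, each of the two is either an outer endpoint or a regular member with a non-regular neighbor. Such a neighbor is reached by a rule equation or a short pair, so it has sort $\sigma$ and is therefore outer. In both situations, the class contains an outer copy and the shadow has depth at most $k+D_\sigma+k\le2D_\sigma$. So Case 2 applies.

By transitivity, $(f,t)$ and $(f,s)$ are matched. ∎

**Theorem IV.1 (Chain Decidability).** *Chain problems are decidable.*

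*Proof.* Consider families of sets $Z_{p,j}\subseteq\{0,\dots,n\}$, indexed by the items $p$ and the numbers $1\le j\le\Delta$. Such a family determines the equivalence generated by $U_n$ and the pairs
$$\big((p,t),\ (p,\,t+j\bmod(n+1))\big),\qquad t\in Z_{p,j}.$$
By Lemma IV.2 and the unification criterion, $U_n$ is solvable iff this equivalence is closed, clash-free, and acyclic for some family.

A set of copies is a $k$-tuple of sets of positions, and transitive closure is definable in monadic second-order logic. So this condition is expressed by a computable monadic second-order sentence over $(\{0,\dots,n\},<)$, the same for all $n\ge2$. Satisfiability of such sentences over finite linear orders is decidable [15]. ∎

### C. Satisfiability

*Proof of Theorem III.1, Item 1.* Renaming variables and concatenating prefixes, we obtain one block with the connective $Y_1\vee\dots\vee Y_j\vee K$. If the derived relation at some $Y_i$ is consistent, the sentence has a one-element model. Otherwise these forms are false, and only the kernel remains. A false kernel is unsatisfiable.

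After Skolemization, the form at place $i$ has a derived relation $\hat r_i$ and a tuple of items $\tau_i$. A ground substitution $\nu$ at which this form must hold *requests* $\hat r_i$ at the ground tuple $\tau_i\nu$. A Herbrand structure can meet a collection of requests iff the requests at each tuple are consistent.

If $K$ is a conjunction, every form is requested at every $\nu$. We only have to check that no inconsistent set of derived relations over the same arguments has tuples $\tau_i$ that unify after renaming apart.

Let $K$ be the fork. Every $\nu$ requests $\hat r_1$ and must *select* one of the places $2$ and $3$. If a single $\hat r_i$ is inconsistent, the sentence is false or reduces to a conjunction. If $\{\hat r_1,\hat r_2\}$ or $\{\hat r_1,\hat r_3\}$ is consistent, a constant selection gives a model. So assume that both pairs are inconsistent. Then the three forms have the same arguments, and the constraints on the selection are exactly these:

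- if $\tau_2\nu$ is an instance of $\tau_1$, then $\nu$ selects $3$;
- if $\tau_3\nu$ is an instance of $\tau_1$, then $\nu$ does not select $3$;
- provided $\{\hat r_2,\hat r_3\}$ is inconsistent, if $\nu$ selects $3$ and $\tau_3\nu=\tau_2\nu'$, then $\nu'$ selects $3$.

They are satisfiable iff the least set of substitutions forced to select $3$ respects the second constraint. Consider the chain problem $(\tau_1,\tau_2)$, $(\tau_3,\tau_2)$, $(\tau_3,\tau_1)$. If the third constraint is present, the sentence is unsatisfiable iff some $U_n$ is solvable. If it is absent, the sentence is unsatisfiable iff $U_2$ is solvable. Theorem IV.1 concludes the proof. ∎

**Corollary IV.1 (One Binary Clause).** *Satisfiability is decidable for function-free prenex sentences without equality whose matrix is a conjunction of literals and one clause $L\vee L'$.*

*Proof.* Call two literals *opposite* if they have the same relation and different signs. Requests for literals are inconsistent only if two of them are opposite. Clashes between unit clauses are found by unification. For the rest, the argument above applies with one chain problem for each choice of a unit clause opposite to $L$ and a unit clause opposite to $L'$. Only $U_2$ matters unless $L$ and $L'$ are opposite. ∎

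## V. Undecidability Analysis

We first introduce a tool that lets each pair of binding forms interact in its own way. We then compress a counter machine into two rules, and show that every critical shape can run these rules.

### A. Conflict Systems

Fix a finite set of variables that includes $x$ and $y$. A *node* over a set $D$ is a valuation of these variables. For $f:D\to D$, it is an *$f$-node* if $y=f(x)$. A *link* is a conjunction of equations among the variables of two nodes.

**Definition V.1 (Conflict System).** A *conflict system* on the places $1,\dots,k$ consists of a link $E_{ij}$ for each unordered pair of places and a family $\mathcal C$ of sets of at least two places.

A *choice* for a shape $(M_1,\dots,M_r)$ over $D$ consists of functions $f_1,\dots,f_r:D\to D$ and, for each $j$ and each $f_j$-node, a set of *chosen* places of $M_j$ that satisfies $M_j$.

The choice is *sound* if there are no $C\in\mathcal C$ and nodes $(\nu_i)_{i\in C}$ such that each $i$ is chosen at $\nu_i$ and all links $E_{ij}(\nu_i,\nu_j)$ within $C$ hold.

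**Lemma V.1 (Realization).** *From a conflict system one can compute a prefix $\wp\in\forall\exists\forall^*$ and forms $\bar\varphi$ with the following property. For every shape $(M_1,\dots,M_r)$ on its places, $\bigwedge_j\wp M_j(\bar\varphi)$ has a model with domain $D$ iff there is a sound choice over $D$.*

*Proof.* We build bindings $\flat_1,\dots,\flat_k$ over a common set of arguments. Start with one dummy argument, and treat each equation of each link $E_{ij}$ as follows.

- If it equates a variable $p$ of the $i$-node with a variable $q$ of the $j$-node, add one argument. Bind it to $p$ in $\flat_i$ and to $q$ in $\flat_j$.
- If it equates two variables $p,q$ of the same node, say the $i$-node, add two arguments. Bind them to $p,q$ in $\flat_i$, and to one and the same new variable in $\flat_j$.

Fill every remaining position of every binding with a distinct new variable. Each new variable occurs in only one binding. The prefix is $\forall x\exists y$, followed by universal quantifiers for all other variables.

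Let $[i,\nu]$ be the set of tuples obtained from $\flat_i$ by evaluating node variables according to $\nu$ and new variables arbitrarily. The arguments added for an equation of $E_{ij}$ constrain only the places $i$ and $j$. Hence, for every set $C$ of places,
$$\bigcap_{i\in C}[i,\nu_i]\ne\emptyset\quad\text{iff}\quad E_{ij}(\nu_i,\nu_j)\text{ holds for all distinct }i,j\in C.\tag{1}$$
Take relations $r_1,\dots,r_k$, and put $\varphi_i=\flat_i\hat r_i$, where
$$\hat r_i=r_i\wedge\bigwedge_{C\in\mathcal C}\neg\bigwedge_{j\in C}r_j.$$

Given a model, let $f_j$ be a Skolem function for the $j$-th block. At a node $\nu$, choose those places $i$ of the block for which $\hat r_i$ holds throughout $[i,\nu]$. The forms at all other places can be falsified simultaneously, since their new variables are disjoint. By monotonicity, the chosen set satisfies $M_j$. The choice is sound by (1), as $\{\hat r_i:i\in C\}$ is inconsistent for $C\in\mathcal C$.

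Conversely, given a sound choice, interpret $r_i$ as the union of the sets $[i,\nu]$ over the nodes $\nu$ where $i$ is chosen. By (1), each $\hat r_i$ coincides with $r_i$. So we have a model. ∎

We write "$i\triangleright j:E$" to say that $\{i,j\}\in\mathcal C$ and that its link is $E$. Unprimed variables refer to the node of $i$, and primed ones to the node of $j$. A place is *excluded* at a node if it is not chosen there.

### B. Two-Rule Machines

Let $\mathfrak M$ be a deterministic two-counter machine, started with empty counters, that has an accepting and a rejecting halting state. The accepting and the rejecting machines form recursively inseparable sets [2], [11].

**Lemma V.2 (Two Rules).** *From $\mathfrak M$ one can compute:*

- *a tuple $d$ of registers, including $z_0$, $z_1$, and $R_0$;*
- *conjunctions $\mathrm{Init}(d)$ and $\mathrm{Fin}(d)$ of equations between registers;*
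- *a relation $T(d,d')$ that permutes the registers;*
- *a relation $S_f(d,d')$, given by equations between registers and the single equation $R_0'=f(R_0)$.*

*Both relations preserve $z_0$ and $z_1$, and the following hold.*

1. *If $\mathfrak M$ accepts, then for all $D$, all $f:D\to D$, and all values of $z_0,z_1$, there is a run $d_0,\dots,d_h$ of $T$-steps and $S_f$-steps with $\mathrm{Init}(d_0)$ and $\mathrm{Fin}(d_h)$. Its first step is an $S_f$-step, no two consecutive steps are $S_f$-steps, and $d_h$ has an $S_f$-successor.*
2. *If $\mathfrak M$ rejects, there is $N\ge2$ with the following property. Over $\mathbb Z_N$ with $f(a)=a+1$, let $\mathrm{Reach}$ be the closure under $T$ and $S_f$ of the tuples satisfying $\mathrm{Init}$ and $z_1=z_0+1$. Then no tuple in $\mathrm{Reach}$ satisfies $\mathrm{Fin}$.*

*Proof.* *Arithmetic form.* Encode the counter values $a,b$ by $g=2^a3^b$, and write $g=6\ell+\rho$ with $1\le\rho\le6$. The residue $\rho$ tells which counters are zero. So a step of $\mathfrak M$ has the form $(q,6\ell+\rho)\mapsto(q',\lambda\ell+\mu)$, where $q'$ and $\lambda,\mu\in\mathbb N$ depend only on $q$ and $\rho$.

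*An increment program.* We use a nondeterministic program with counters $c_0,c_1,c_2$. An instruction increments one counter, tests $c_0=c_1$, or tests $c_1=c_2$. For $e\in\{0,2\}$, the control state $[q,e]$ represents $(q,g)$ when $c_e-c_1=g$ and $c_{2-e}=c_1$. From this state, for non-halting $q$, the program does the following.

- It picks $\rho$, adds $\rho$ to $c_1$, and adds $\rho+\mu$ to $c_{2-e}$.
- Any number $\ell$ of times, it adds $6$ to $c_1$ and $6+\lambda$ to $c_{2-e}$.
- It tests $c_e=c_1$ and enters $[q',2-e]$.

The initial instruction increments $c_0$ and enters $[q_0,0]$, where $q_0$ is the initial state of $\mathfrak M$. The two accepting states are merged into a *final* state, which has a looping increment. The rejecting states have no instructions. If $\mathfrak M$ accepts, the program can reach its final state over $\mathbb N$.

Suppose that $\mathfrak M$ rejects after $s$ steps, passing through $(q_j,g_j)$ for $0\le j\le s$. Run the program modulo $N=6^{s+1}$. By induction on $j$, its $j$-th state of the form $[q,e]$, counted from zero, satisfies
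$$q=q_j,\qquad c_{2-e}=c_1,\qquad c_e-c_1\equiv g_j\pmod{6^{s+1-j}}.$$
Indeed, passing the next test forces $6\ell+\rho\equiv g_j\pmod{6^{s+1-j}}$. This determines $\rho$, and it determines $\ell$ modulo $6^{s-j}$. So the final state is unreachable.

*Two rings.* Write control states as words of fixed length over the "bits" $z_0,z_1$. Besides these two registers, $d$ contains:

- a word holding the current state;
- a ring of registers $R_i$, for $i\in\mathbb Z_{10}$;
- a ring of $m$ slots, where $m$ is a multiple of $10$, each holding a source word and a target word.

The relation $T$ rotates both rings by one position towards index $0$. The relation $S_f$ requires that the current state equals the source in slot $0$ and that $R_3=R_4$. It replaces the state by the target in slot $0$, replaces $R_0$ by $f(R_0)$, and preserves everything else.

Give the increment of $c_i$ the type $i$. Give the tests $c_0=c_1$ and $c_1=c_2$ the types $7$ and $8$. Put each instruction in its own slot, whose index is congruent to its type modulo $10$, with the initial instruction in slot $0$. Unused slots hold a word that is not a state.

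The formula $\mathrm{Init}$ prescribes this ring, the initial state, and $R_i=z_0$ for all $i$. The formula $\mathrm{Fin}$ says that the current state is final.

In terms of the original indices, an $S_f$-step after $i$ rotations increments $R_i$ and tests $R_{i+3}=R_{i+4}$. Only $R_0,R_1,R_2,R_7,R_8$ are ever incremented. So types $0,1,2$ compare two of the untouched registers $R_3,\dots,R_6$, and their tests always succeed. Type $7$ tests $R_0=R_1$, and type $8$ tests $R_1=R_2$. Thus $S_f$ executes the instruction of the current slot, with $R_i=f^{c_i}(z_0)$ for $i=0,1,2$.

Every computation of the program over $\mathbb N$ therefore gives a run over any $(D,f)$. As $T^m$ is the identity, we may separate all $S_f$-steps by rotations, and finally rotate to the looping instruction. This proves Item 1. Over $\mathbb Z_N$ with $z_1=z_0+1$, words decode uniquely, so every run comes from a computation modulo $N$. This proves Item 2. ∎

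### C. Reductions

Nodes now consist of $x$, $y$, a register tuple $d$, and two further register tuples $u,v$. We use two abbreviations.

- $S^\circ$ is the link obtained from $S_f(d,d')$ by replacing $R_0'=f(R_0)$ with $x'=R_0\wedge y'=R_0'$. If the primed node is an $f$-node, $S^\circ$ implies $S_f(d,d')$. The converse holds once $x'=R_0$.
- For $w\in\{d,u,v\}$, the formula $\mathrm{Init}^\circ(w)$ is $\mathrm{Init}(w)\wedge x=z_0(w)\wedge y=z_1(w)$.

*Proof of Theorem III.1, Item 2.* By Lemma III.1, it suffices to treat the critical shapes. For each of (a)–(e), we give a conflict system and prove two facts.

- If $\mathfrak M$ rejects, there is a sound choice over $\mathbb Z_N$, with $f(a)=a+1$, for the shape with a single connective. In case (a), we use the least such connective.
- If $\mathfrak M$ accepts, there is no sound choice for the most divided shape of Definition III.3.

Since $\wp(\psi\wedge\psi')$ implies $\wp\psi\wedge\wp\psi'$, Lemma V.1 then gives the claim for all critical shapes.

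For the second fact, we assume a sound choice and take a run $d_0,\dots,d_h$ from Lemma V.2. Its function is that of the block containing the primed node of $S^\circ$. We choose $z_0$ arbitrarily, and let $z_1$ be its image under the function of the block where the equation $y=z_1$ is tested.

**Case (a).** The conflicts are
$$\begin{aligned}
&1\triangleright2:\ d=d'\wedge\mathrm{Init}^\circ(d), &&3\triangleright4:\ d=d'\wedge\mathrm{Fin}(d),\\
&3\triangleright2:\ d=d', &&4\triangleright1:\ d=d',\\
&3\triangleright1:\ T(d,d'), &&4\triangleright2:\ S^\circ.
\end{aligned}$$
If $\mathfrak M$ rejects, choose $\{3,4\}$ when $d\in\mathrm{Reach}$, and $\{1,2\}$ otherwise.

Suppose it accepts. Call a tuple *active* if $3$ or $4$ is chosen at some node whose $d$-part is this tuple. By the second row, all such nodes then have $3$ in the first block and $4$ in the second. The conflict $1\triangleright2$ makes $d_0$ active, and the third row propagates activity along the run. At $d_h$ we violate $3\triangleright4$.

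**Case (b).** The conflicts are
$$2\triangleright1:\mathrm{Init}^\circ(d),\qquad3\triangleright2:T(d,d'),\qquad4\triangleright2:S^\circ,\qquad3\triangleright1:\mathrm{Fin}(d).$$
If $\mathfrak M$ rejects, choose $\{1,3,4\}$ when $d\in\mathrm{Reach}$, and $\{1,2\}$ otherwise.

Suppose it accepts. Place $1$ is chosen throughout its block. So $2$ is excluded at a node with $d=d_0$, and both $3$ and $4$ are chosen there. Inductively, the same holds at a node with $d=d_i$, for every $i$. At $d_h$ we violate $3\triangleright1$.

**Case (c).** The conflicts are
$$\begin{aligned}
&4\triangleright2:\ T(d,d'), &&4\triangleright3:\ S^\circ, &&4\triangleright1:\ \mathrm{Fin}(d),\\
&2\triangleright1:\ u=d, &&3\triangleright1:\ \mathrm{Init}^\circ(u).
\end{aligned}$$
If $\mathfrak M$ rejects, choose $1$ everywhere. In addition, choose $4$ if $d\in\mathrm{Reach}$. Otherwise, choose $2$ if $u\ne d$, and $3$ if $u=d$. In the last case $\mathrm{Init}^\circ(u)$ fails, so the choice is sound.

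Suppose it accepts. We find for every $i$ a node with $d=d_i$ where $2$ and $3$ are excluded, so that $4$ is chosen.

- For $i=0$, take $u=d_0$ and $x=z_0$. The second row excludes both places.
- After a $T$-step, take $u=d_0$ and $x=z_0$. The previous node excludes $2$, and $3\triangleright1$ excludes $3$.
- After an $S_f$-step, take $u=d_i$ and $x=R_0(d_{i-1})$. The previous node excludes $3$, and $2\triangleright1$ excludes $2$.

At $d_h$ we violate $4\triangleright1$.

**Case (d).** Let $\mathcal C$ consist of the four sets of three places. The links $E_{12}$ and $E_{34}$ are true. The others, with unprimed variables for the place $3$ or $4$, are
$$\begin{aligned}
&E_{31}:\ T(d,d')\wedge u=d, &&E_{32}:\ S^\circ\wedge\mathrm{Fin}(u),\\
&E_{41}:\ d=d'\wedge v=d, &&E_{42}:\ d=d'\wedge\mathrm{Init}^\circ(v).
\end{aligned}$$
Places $1$ and $2$ are chosen throughout their blocks. So soundness amounts to four conditions, one for each triple.

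- $\{1,3,4\}$: choosing $3$ at a node with $u=d$ excludes $4$ at all nodes with $T(d,d')$ and $v'=d'$.
- $\{2,3,4\}$: choosing $3$ at a node with $\mathrm{Fin}(u)$ excludes $4$ at all nodes with $S_f(d,d')$ and $\mathrm{Init}^\circ(v')$.
- $\{1,2,4\}$: place $4$ is excluded if $v=d$ and $\mathrm{Init}^\circ(v)$.
- $\{1,2,3\}$: place $3$ is excluded if $u=d$, $\mathrm{Fin}(d)$, and $d$ has an $S_f$-successor.

If $\mathfrak M$ rejects, choose $\{1,2,3\}$ when $d\in\mathrm{Reach}$, and $\{1,2,4\}$ otherwise.

Suppose it accepts. We claim that for every $i$ there is a $v$ such that $3$ is chosen at all nodes with $x=z_0$, $d=d_i$, and this $v$, whatever $u$ is. For $i=0$, take $v=d_0$. For a $T$-step from $d_i$, use $u=d_i$ and $v'=d_{i+1}$. For an $S_f$-step, use $u=d_h$ and $v'=d_0$. At $d_h$, taking $u=d_h$ violates the last condition.

**Case (e).** Here at most one place may be excluded at each node. The conflicts are
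$$\begin{aligned}
&1\triangleright2:\ T(d,d')\wedge z_0(u)=z_1(u)\wedge v'=d',\\
&3\triangleright2:\ S^\circ\wedge u=d\wedge x=z_0(d)\wedge y=z_1(d)\wedge v'=d',\\
&1\triangleright3:\ \mathrm{Init}(u)\wedge\mathrm{Fin}(v).
\end{aligned}$$
Call a node *terminal* if it satisfies $\mathrm{Init}(u)\wedge\mathrm{Fin}(v)$. If $\mathfrak M$ rejects, exclude exactly one place at each node, as follows.

- At a terminal node, exclude $1$.
- At a non-terminal node with $d\in\mathrm{Reach}$, exclude $2$.
- At any other node, exclude $3$ if $u=d$ and $z_1(d)=z_0(d)+1$, and exclude $1$ otherwise.

The third conflict is avoided. Suppose that one of the first two links holds and that its first place is chosen at the unprimed node. We claim that $d\in\mathrm{Reach}$. If not, then for the first link, $z_0(u)=z_1(u)$ would make this node exclude $1$. For the second link, the node could not be terminal, so it would exclude $3$. This proves the claim. Hence $v'=d'\in\mathrm{Reach}$, the primed node is not terminal, and it excludes $2$. The choice is sound.

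Suppose that $\mathfrak M$ accepts. A node in which all registers of $d,u,v$ are equal satisfies the first link with itself. It cannot have both $1$ and $2$, so it has $3$. Consequently, $1$ is excluded at every terminal node. In particular, $3$ is chosen at the node with $x=z_0$, $d=u=d_0$, and $v=d_h$.

For $i\ge1$, put $x_i=R_0(d_{i-1})$ if $d_i$ is reached by an $S_f$-step, and $x_i=z_0$ otherwise. We claim that $2$ is excluded at all nodes with $x=x_i$ and $d=v=d_i$, whatever $u$ is. For $i=1$, this follows from $3\triangleright2$.

If the claim holds for $i$, then $1$ and $3$ are chosen at these nodes. For a $T$-step, use a $u$ with $z_0(u)=z_1(u)$. For an $S_f$-step, use $u=d_i$; here $x_i=z_0$, since the preceding step was a $T$-step. This proves the claim for $i+1$.

Finally, the node with $x=x_h$, $d=v=d_h$, and $u=d_0$ is terminal. It excludes both $1$ and $2$, a contradiction. ∎

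*Proof of Theorem III.1, Item 3.* A decidable set of sentences with the finite-model property has decidable satisfiability. So, by Item 2, non-tame shapes lack the property.

For a tame shape whose kernel is not the fork, the first step in the proof of Item 1 gives a one-element model, an unsatisfiable sentence, or a conjunction of forms. Conjunctions of forms have the finite-model property [9].

For the fork, use nodes $(x,y,a,b)$ and the conflicts
$$2\triangleright1:\ a=x\wedge b=y,\qquad3\triangleright2:\ a'=a\wedge x'=b\wedge y'=b',\qquad3\triangleright1:\ a=b.$$
Take a sound choice, and let $f$ be the function of the block containing $2$ and $3$. By induction, for every $a$ and $i\ge1$, place $3$ is chosen at a node with this $a$ and $b=f^i(a)$. So $f^i(a)\ne a$, and the domain is infinite.

Over $\mathbb N$ with the successor function, choose $\{1,3\}$ if $a<b$, and $\{1,2\}$ otherwise. This choice is sound. By Lemma V.1, we have a satisfiable sentence without finite models. ∎

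## VI. Equality and Counting

No syntax for equality is fixed in [1]. We let a derived relation contain equations between its arguments, so that a binding form still speaks about a single tuple. The resulting classes are denoted by $\mathrm{FO}^=[\Sigma]$.

**Theorem VI.1 (Classification with Equality).** *Satisfiability for $\mathrm{FO}^=[\Sigma]$ is decidable if $\Sigma$ has only one place. Otherwise, its unsatisfiable and its finitely satisfiable sentences are recursively inseparable.*

*Proof.* In a sentence $\wp\flat\hat r$, the relations can be chosen independently at each tuple. So we may eliminate the relation names from $\hat r$ by propositional existential quantification. This leaves an equisatisfiable sentence of the decidable theory of pure equality.

Every other shape has one of the minors $(X_1,X_2)$, $(X_1\wedge X_2)$, or $(X_1\vee X_2)$. The first reduces to the second by prenexing. Let $\mathrm{Step}$ abbreviate $T(d,d')\vee S^\circ$.

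For $(X_1,X_2)$, let $\flat$ bind each variable of $x,y,d,w,x',y',d',w'$ to its own argument, where $w,w'$ are single variables. Consider
$$\forall x\exists y\forall d\,\exists w\,\forall x'y'd'w'\ \flat r\quad\wedge\quad\forall x'\exists y'\forall d'\exists w'\,\forall x\,y\,d\,w\ \flat(r\to\Theta),$$
where $\Theta$ is the conjunction of
$$d=d'\to w=w',\qquad\mathrm{Init}^\circ(d)\to w=z_0,\qquad\mathrm{Fin}(d)\to w\ne z_0,\qquad(w=z_0\wedge\mathrm{Step})\to w'=z_0'.$$
In a model, $\Theta$ holds whenever the unprimed variables follow the Skolem functions of the first block and the primed ones follow those of the second. So $w$ and $w'$ are given by one function of the register tuple. If $\mathfrak M$ accepts, this function has value $z_0$ all along a run, which contradicts the third conjunct.

If $\mathfrak M$ rejects, use $\mathbb Z_N$. In both blocks, put $y=x+1$, and put $w=z_0$ on $\mathrm{Reach}$ and $w=z_0+1$ elsewhere. Let $r$ hold when its unprimed half has this form. This is a model.

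For $(X_1\vee X_2)$, use tuples with two halves, each of the form $(x,y,d)$, and put
$$\hat r_1=r\wedge\neg\mathrm{Fin}(d),\qquad\hat r_2=\neg\mathrm{Init}^\circ(d')\wedge(\mathrm{Step}\to\neg r),$$
where $\mathrm{Init}^\circ(d')$ refers to $x',y'$. Under the prefix $\forall x\exists y\forall d\,\forall^*$, let $\flat_1$ place the node in the first half and $\flat_2$ in the second. In each binding, the other half consists of new universal variables.

If $\mathfrak M$ accepts, the second form fails at a node for $d_0$ and then, inductively, at a node for every $d_i$. So the first form holds at a node for $d_h$, which is impossible. If $\mathfrak M$ rejects, interpreting $r$ as $d\in\mathrm{Reach}$ gives a model over $\mathbb Z_N$. ∎

**Corollary VI.1 (One-Binding Extensions).** *The one-binding fragment of [1], extended with equality or with the quantifier $\exists^{\le1}$, is undecidable and lacks the finite-model property.*

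*Proof.* The shape $(X_1,X_2)$ lies in the one-binding fragment, which gives the claim for equality.

For counting, replace each equation between distinct arguments $a,b$ by a new relation $e_{ab}$ on the full set of arguments. Add two one-binding sentences. The first says that $e_{ab}$ holds whenever $a$ and $b$ are bound to the same variable. The second says that, for all values of the other arguments, at most one value of $b$ satisfies $e_{ab}$. Together they force $e_{ab}$ to express $a=b$. ∎

## VII. Discussion

We determined the decidability of satisfiability for every shape in the grammar of binding forms, with and without equality. Without equality, the conjunctive fragment is almost the whole decidable part. The only essential addition is the fork, which is decidable because of the locality of unification, and which has sentences with only infinite models.

The locality argument uses a single property of Skolemization: each function symbol occurs in one term. This property separates Corollary IV.1 from the undecidability results of [6]–[8], where the same symbol may be applied to different arguments.

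Some questions remain. First, the fork is the only kernel for which finite satisfiability is not settled by Theorem III.1. Second, we have not determined the complexity of chain problems. Third, our shapes allow arbitrary derived relations and keep negation inside them. If forms are restricted to literals, more shapes become decidable, as Corollary IV.1 shows for shape (d), and the classification of this finer setting is not addressed here. Finally, the fixpoint extensions suggested in [1] are still to be studied.
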